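# Trim and Pack: Approximation Guarantees for HDH Partitioning under Hard Capacity Constraints

Claude

*Autonomous unpublished manuscript*

## Summary

A quantum computation that is too large for one device must be split across several, and no device can hold more qubits than it has. Hybrid dependency hypergraphs (HDHs) describe such splits, including both teleported qubits and non-local gates. The `HDH` library provides a greedy partitioner that respects capacity and was measured at 1.03 times the optimal cost on 24 instances (Gragera Garces, 2026). It has no worst-case cost guarantee.

This paper gives partitioners that **never exceed a capacity and are provably close to the optimum under those same capacities**. Consider $n$ qubits, $k$ devices and $N$ hypergraph nodes. What can be achieved depends on the *overhead*, the total capacity divided by $n$.

| Devices | Overhead | Result |
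|---|---|---|
| any fixed number | $\ge 1+\varepsilon$ | $O(\varepsilon^{-1}\log N)$-approximation in time $2^{O(1/\varepsilon)}\mathrm{poly}(N)$ |
| any fixed number $\ge2$ | $1$ | NP-hard within $n^{1-\gamma}$ |
| any fixed number $\ge2$ | $1+o(1/\log n)$ | no polynomial-time $n^{1-\gamma}$-approximation under ETH |
| unbounded, equal sizes | $\ge 2+\varepsilon$ | $O(\varepsilon^{-1}\log N)$-approximation in polynomial time |
| unbounded, equal sizes | $2-\gamma$ | NP-hard within $n^{1/12}$ |

Here $\gamma>0$ is any small constant and ETH is the Exponential Time Hypothesis.

## Statement of need

Approximation algorithms for partitioning usually rely on *resource augmentation*: the algorithm gets larger devices than the optimum it is compared with. A compiler working with fixed hardware can use such an algorithm only by comparing itself with the optimum for smaller devices. That optimum can be large when the real one is zero. A useful guarantee for quantum hardware needs the same capacities on both sides of the comparison.

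## State of the field

Time-dependent qubit placement is handled in practice by heuristics (Baker et al., 2020; Burt et al., 2026; Gragera Garces, 2026). Its classical counterpart is the offline version of dynamic balanced graph partitioning (Avin et al., 2020). The strongest published approximation we know for it is that of Räcke, Schmid and Zabrodin (2022), who obtain ratio $O(\log n)$ with devices enlarged by a factor $2+\varepsilon$.

The available theory has two limitations:

1. Guarantees that respect size limits exactly, such as the $O(\log n)$-approximation for Minimum Bisection (Räcke, 2008), concern a single static partition. For many parts, the static algorithms also use augmentation (Even et al., 1999; Andreev & Räcke, 2006; Feldmann & Foschini, 2015).

2. The known obstacles do not locate the boundary for circuits. Static partitioning into many full devices is inapproximable (Andreev & Räcke, 2006; Feldmann, 2013), and so is layer-wise balanced partitioning of general hypergraphs (Papp et al., 2023). These results do not say how much spare capacity makes an HDH tractable.

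We address both. To our knowledge, these are the first polylogarithmic guarantees for the time-dependent problem without augmentation.

# Algorithm design

The algorithms first *trim* the hypergraph into parts that obey an exact size limit at every timestep. They then *pack* the parts onto devices, occasionally moving a whole part.

Trimming is a covering problem with one constraint per timestep, so generic rounding would lose a logarithmic factor. We lose only a constant because a set with a cheap boundary cannot change size quickly: each qubit that enters or leaves it cuts a wire.

## From HDHs to layered graphs

A workload with $n$ qubits and $T$ timesteps has a set $V$ of $N=nT$ nodes $(q,t)$. The nodes with a given $t$ form a *layer*. A *wire* of weight 1 joins $(q,t)$ to $(q,t+1)$, and cutting it is a teleportation. A gate is a hyperedge within one layer, with a nonnegative rational weight $w$. It costs $w(\lambda-1)$ if it spans $\lambda$ devices. Classical communication is free.

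A *placement* maps nodes to devices $1,\dots,k$. It is *feasible* if device $i$ receives at most $c_i$ nodes of each layer. Its cost is the total for wires and gates, and $\mathrm{OPT}$ is the least cost of a feasible placement.

Replacing a gate on at most $r$ qubits by a star of edges never lowers its cost and raises it by at most a factor $r-1$. We therefore assume two-qubit gates. For bounded arity, including Toffoli gates, only the constants change.

**Theorem 1.** *Let $k\ge2$, $0<\varepsilon\le1$ and $\sum_i c_i\ge(1+\varepsilon)n$. A feasible placement of cost $O((k/\varepsilon)\log N)\cdot\mathrm{OPT}$ can be computed in time $k^{O(k/\varepsilon)}$ times a polynomial in the input size.*

**Theorem 2.** *Let all capacities equal $c$, with $kc\ge(2+\varepsilon)n$ and $0<\varepsilon\le1$. A feasible placement of cost $O(\varepsilon^{-1}\log N)\cdot\mathrm{OPT}$ can be computed in polynomial time.*

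**Theorem 3.** *Fix $\gamma\in(0,1)$. The following hold even with equal capacities and unit-weight two-qubit gates.*

*(a) Fix $k\ge2$. At overhead exactly 1, approximation within $n^{1-\gamma}$ is NP-hard. Under ETH, this ratio cannot be achieved in time $2^{o(1/\varepsilon)}N^{O(1)}$ at overhead at least $1+\varepsilon$. Nor can it be achieved in polynomial time at overhead at least $1+\varepsilon(n)$ if $\varepsilon(n)=o(1/\log n)$.*

*(b) If $k$ is part of the input, approximation within $n^{1/12}$ is NP-hard at overhead at least $2-\gamma$.*

For $X\subseteq V$, let $X_t$ be its nodes in layer $t$, and call $\max_t|X_t|$ its *width*. Let $\delta(X)$ be the weight of the edges leaving $X$. A *window* is an interval $I$ of layers. We write $X_I$ for the nodes of $X$ in $I$, and $\delta_I$ counts only edges with both ends in $V_I$. Since wires have unit weight,

$$\sum_{t,t+1\in I}\big||X_{t+1}|-|X_t|\big|\ \le\ \#\{\text{wires within } V_I \text{ leaving } X\}\ \le\ \delta_I(X). \tag{1}$$

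We use two published tools. An edge is *bichromatic* under a labelling if its ends have different labels.

**Fact A** (Räcke, 2008). *For a weighted graph $H$ on at most $N$ vertices, one can compute in polynomial time a list of trees, each containing the vertices of $H$, with the following property. For a tree edge $e$, let $\kappa(e)$ be the weight of the edges of $H$ whose ends $e$ separates. Every labelling of $H$ extends to some listed tree so that the bichromatic tree edges have total $\kappa$ at most $\alpha=O(\log N)$ times the bichromatic weight in $H$.*

Räcke gives a convex combination of trees whose edges are routed along paths of $H$, with expected load at most $\alpha$ times each edge's weight. Fact A follows because the route of a bichromatic tree edge contains a bichromatic edge of $H$. Disconnected graphs are handled componentwise. Note also that the edges of $H$ leaving a set of tree vertices weigh at most the total $\kappa$ of the tree edges leaving it.

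**Fact B** (region growing; Garg et al., 1996). *Given a semimetric $d$ on $V$ and $\Delta>0$, one can compute in polynomial time a partition into sets of diameter at most $\Delta$ that cuts weight $O(\Delta^{-1}\log N)\sum_{uv}w(uv)\,d(u,v)$.*

The next lemma lets us work on one window at a time. The weights $g$ are used only in the analysis.

**Lemma 4.** *Give the edges nonnegative weights $g$, with total $g_I$ inside $V_I$, and fix $B>0$. Call $I$ good if it is a single layer or $g_I\le B$. Suppose that we compute a solution for every window, costing $O(g_I)$ when $I$ is good, and that joining consecutive windows costs at most $b$. Then we can compute a solution of cost $O((1+b/B)\,g_{[1,T]})$.*

*Proof.* Dynamic programming finds the best division into windows, charging $b$ per boundary. Compare it with the left-to-right division into maximal good windows. Each of these except the last has weight above $B$ once extended by one layer. Each edge lies in at most two extended windows, so there are at most $2g_{[1,T]}/B$ boundaries. ∎

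## Trimming to an exact width

A family of sets is *laminar* if any two members are disjoint or nested.

**Lemma 5.** *Let $P\subseteq V$, let $c\ge0$ be an integer, and let $\mathcal F$ be a laminar family of subsets of $P$. Suppose that removing some subfamily $\mathcal F^*$ from $P$ leaves width at most $c$, and that $\sum_{S\in\mathcal F^*}\delta(S)\le\beta$. In polynomial time we can partition $P$ into a core of width at most $c$ and clusters, each contained in a member of $\mathcal F$. The edges leaving these parts weigh $O(\beta+\delta(P))$.*

The proof uses knapsack-cover inequalities (Carr et al., 2000). The division of constraints into two types, and the priority-cover argument in Step 3, follow Chakrabarty et al. (2010). Their columns have fixed sizes and additive coverage. Our sets overlap and change size, which Steps 1, 2 and 4 address.

*Proof.* A *removal* is a set $W\subseteq P$ together with a set of deleted edges. The deleted edges must include all edges leaving $W$, and each remaining component of $W$ must lie in a member of $\mathcal F$. Its cost is the deleted weight.

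A union of removals is a removal, and any subset $Y$ of a member is a removal of cost $\delta(Y)$. It suffices to find a removal of cost $O(\beta+\delta(P))$ such that $P\setminus W$ has width at most $c$.

**Step 1: a fractional solution.** For $A\subseteq P$, put $D_t(A)=\max\{0,|P_t\setminus A|-c\}$. The indicator vector of $\mathcal F^*$ satisfies

$$\sum_{S\in\mathcal F}x_S\min\{|S_t\setminus A|,\,D_t(A)\}\ \ge\ D_t(A)\qquad\text{for all } A,t. \tag{2}$$

For $x\in[0,1]^{\mathcal F}$, let $C(x)=\sum_Sx_S\delta(S)$ and $y(v)=\sum_{S\ni v}x_S$. For $\theta\in(0,1/12]$, the set $\{v:y(v)\ge\theta\}$ is the disjoint union of the members $S$ with

$$\sum_{S'\supsetneq S}x_{S'}<\theta\le\sum_{S'\supseteq S}x_{S'}.$$

Each $S$ qualifies for an interval of thresholds of length at most $x_S$. Some threshold therefore gives a removal $A(x)$ of cost at most $12C(x)$, and we find it by checking the breakpoints.

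For a trial budget on $C(x)$, run the ellipsoid method, testing (2) only for $A=A(x)$. It either finds a point passing these tests or shows that the full system is infeasible within the budget. Try budget zero, then successive doublings of the least positive $\delta(S)$. This gives $x$ with $C(x)\le2\beta$ that satisfies (2) for $A=A(x)$.

Remove $A$, and write $D_t=D_t(A)$. Every node outside $A$ has $y(v)<1/12$. An edge leaving $S\setminus A$ either leaves $S$ or joins a node of $S\setminus A$ to $A$. Hence

$$\sum_Sx_S\,\delta(S\setminus A)\le C(x)+\delta(A)/12\le2C(x).$$

**Step 2: pieces of nearly constant size.** Cut each set $S\setminus A$ into *pieces* along the time axis. A piece $J$ that starts with $s_J$ nodes in its first layer continues while the layer size stays in $[s_J/2,2s_J]$. Let $I_J$ be its window, set $x_J=x_S$, and discard empty pieces.

At a break, the size either drops below $s_J/2$ or rises above $2s_J$. The number of wires cut is at most $s_J/2$ or $2s_J$, respectively. In both cases this is at most twice the change in size since the piece began. Each such wire leaves two pieces. By (1), the boundaries of the pieces of $S\setminus A$ total at most $5\delta(S\setminus A)$.

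For a window $I$, define

$$\Lambda_I=\sum_Jx_J\,\delta_I(J)+\sum_{t,t+1\in I}|D_{t+1}-D_t|,\qquad \Lambda=\Lambda_{[1,T]}.$$

By (1), the variation of $D_t$ is at most $\delta(P)+\delta(A)$. Thus $\Lambda=O(\beta+\delta(P))$. It remains to remove $D_t$ nodes outside $A$ from each layer $t$, at cost $O(\Lambda)$.

Say that $J$ *serves* $t$ if $t\in I_J$ and $s_J\ge2D_t$. In that case $|J_t|\ge D_t$. Otherwise, for $D_t>0$, we have $|J_t|<4D_t$.

A layer with $D_t>0$ is *coarse* if the pieces serving it have total $x$-weight at least $1/2$, and *fine* otherwise. For a fine layer, (2) gives

$$\sum_{J\text{ not serving }t}x_J|J_t|\ \ge\ D_t/2. \tag{3}$$

**Step 3: coarse layers.** Start with $z_t=0$ for all $t$. While some coarse layer is unserved, take such a layer $t$ with largest $D_t$. Raise $z_t$ until some piece $J$ serving $t$ satisfies $\sum_{t'\text{ served by }J}z_{t'}=\delta(J)$, and choose $J$. Finally, discard redundant pieces in reverse order of choice.

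At most two surviving pieces serve any layer $t$ with $z_t>0$. Suppose that three do. Their windows share $t$, so one window, say $I_J$, lies in the union of the other two.

The piece $J$ survived because of a coarse layer $t'\in I_J$ served by no earlier piece and no other survivor. Since $J$ was chosen no earlier than the iteration for $t$, the layer $t'$ was unserved in that iteration. So $D_{t'}\le D_t$. One of the other two pieces then serves $t'$, a contradiction.

Removing the survivors therefore costs at most

$$2\sum_tz_t\ \le\ 4\sum_Jx_J\sum_{t\text{ served by }J}z_t\ \le\ 4\Lambda.$$

**Step 4: fine layers.** Let $a$ be fine, let $D=D_a$, and let $I\ni a$ be a window with $I=\{a\}$ or $\Lambda_I\le D/28$. We claim that there is a removal of cost at most $28\Lambda_I+16D$ that meets every demand in $I$. If $I=[1,T]$, the term $16D$ is absent.

Start with $U=\varnothing$. While $|U_a|<3D$, inequality (3) and the bound $y(v)<1/12$ give

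$$\sum_{J\text{ not serving }a}x_J|J_a\setminus U|\ \ge\ D/2-|U_a|/12\ >\ D/4.$$

By averaging, some such piece has $|J_a\setminus U|>0$ and $\delta_I(J)\le(4\Lambda_I/D)\,|J_a\setminus U|$. Add $J_I$ to $U$ and delete the edges counted by $\delta_I(J)$.

When the loop ends, $3D\le|U_a|<7D$, so the deleted edges weigh at most $28\Lambda_I$. If $\Lambda_I\le D/28$, then $\delta_I(U)\le D$, and (1) gives $D_t\le2D\le|U_t|\le8D$ throughout $I$. If $I=\{a\}$, the only demand is already met. Finally, delete the at most $16D$ wires from $U$ to layers outside $I$. This proves the claim.

If some fine layer has $D_a\ge28\Lambda$, apply the claim once with $I=[1,T]$. Otherwise sweep from left to right. Take the first fine layer $a$ not yet handled, and apply the claim to the longest permitted window $[a,b]$.

If $b<T$, maximality gives $D_a<28\Lambda_{[a,b+1]}$. If $b=T$, we have $D_a<28\Lambda$. The windows $[a,b]$ are disjoint, and each term of $\Lambda$ occurs in at most two windows $[a,b+1]$. The total cost is $O(\Lambda)$. ∎

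## Partitioning over few devices

**Lemma 6.** *Suppose that $V$ is partitioned into cores $K_1,\dots,K_k$, with $K_i$ of width at most $c_i$, and clusters of width at most $\sigma$. Let $\Gamma$ be the cut weight. If $\sum_ic_i\ge n+2k\sigma$, a feasible placement of cost at most $3\Gamma$ can be computed in polynomial time.*

*Proof.* Treat each maximal run of layers occupied by a cluster as a separate cluster. Keep $K_i$ on device $i$, and process the layers in order.

Existing clusters initially stay where they were. If device $i$ has load $\ell>c_i$, evict clusters until its load is at most $c_i-\sigma$ or only its core remains. Then put each new or evicted cluster on a device with at least $2\sigma$ free slots. Such a device exists because at least $2k\sigma$ slots are free in total. The result is feasible.

An eviction event moves at most $\ell-c_i+2\sigma\le2(\ell-c_i+\sigma)$ qubits. Consider the last earlier layer in which device $i$ received or evicted a cluster. It held a cluster at the end of that layer, so its load was then at most $c_i-\sigma$. Since then, at least $\ell-c_i+\sigma$ wires cut by the partition have entered its parts.

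Charge two moves to each such wire. No wire is charged by two events, so evictions add at most $2\Gamma$. ∎

*Proof of Theorem 1.* Put $B=\varepsilon n/(6k)$ and $\sigma=3B$, so that the capacity condition of Lemma 6 holds. Fix an optimal placement $\pi^*$. Let $g$ equal $\alpha$ times the weight on the edges cut by $\pi^*$, and zero elsewhere.

Joining two windows costs at most $n$. By Lemma 4, it suffices to find a placement of cost $O(g_I)$ for each good window $I=[a,b]$. We work inside $V_I$, try every tree from Fact A and every guess below, and keep the cheapest feasible result. Any static feasible placement serves as a fallback.

*Regions.* Take a tree to which $\pi^*$ extends with bichromatic weight at most $g_I$. Contract every tree edge that separates the ends of more than $B$ wires. No bichromatic edge is contracted, because either $g_I\le B$ or the window has no wires.

Root the tree. Repeatedly mark a deepest vertex whose remaining subtree contains more than $B$ nodes of layer $a$, and set that subtree aside. Let $Z$ consist of the marks and the root, closed under lowest common ancestors. Then $|Z|\le2n/B+2=O(k/\varepsilon)$.

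Call the components left after deleting $Z$ *regions*. Each region contains at most $B$ nodes of layer $a$ and has at most two boundary edges in the tree. By (1), its width is at most $3B=\sigma$.

*Guesses.* A *link* is the path from a non-root vertex of $Z$ to its nearest proper ancestor in $Z$. Links are edge-disjoint. Guess the labels of $\pi^*$ on $Z$, and guess which links contain a bichromatic edge. There are at most $(2k)^{|Z|}=k^{O(k/\varepsilon)}$ guesses.

On each link with a bichromatic edge, delete an edge of least $\kappa$. For the correct guess, the deleted set $E_0$ has $\kappa(E_0)\le g_I$.

Every resulting component meets $Z$. Its $Z$-vertices and the links between them form a monochromatic subtree, which we call its *hub*. Let $P_i$ be the set of nodes in components whose hub has label $i$. Then $\sum_i\delta_I(P_i)\le2g_I$.

*Trimming.* For each edge $e$ outside a hub, let $Y_e$ be the set of nodes that $e$ separates from the hub within its component. The set $Y_e$ lies in a region, so it has width at most $\sigma$. These sets form a laminar family $\mathcal F_i$ on each $P_i$.

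Consider the bichromatic edges with no other bichromatic edge between them and their hub. Their sets $Y_e$ are disjoint. Removing these sets from $P_i$ leaves only nodes that $\pi^*$ assigns to device $i$, and hence width at most $c_i$.

The boundary of $Y_e$ is at most $\kappa(e)$ plus the $\kappa$-weight of the edges of $E_0$ incident to its subtree. Over all devices, these boundaries total at most $g_I+2\kappa(E_0)\le3g_I$.

Apply Lemma 5 to each $(P_i,c_i,\mathcal F_i)$. This gives cores of the required widths and clusters of width at most $\sigma$, with cut weight $O(g_I)$. Lemma 6 turns them into a feasible placement of cost $O(g_I)$.

Lemma 4 now gives total cost $O((1+n/B)\,\alpha\,\mathrm{OPT})=O((k/\varepsilon)\log N)\cdot\mathrm{OPT}$. ∎

## Partitioning over many devices

*Proof of Theorem 2.* Step 1 is the spreading-metric method of Even et al. (1999), used for the dynamic problem by Räcke et al. (2022). Step 2 removes the size violation that this method leaves.

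**Step 1: width $3c/2$.** Minimise $\sum_{uv}w(uv)\,d(u,v)$ over semimetrics $d\le1$ subject to

$$\sum_{u\in V_t}d(u,v)\ge n-c\qquad\text{for all } t \text{ and } v\in V_t.$$

The cut semimetric of an optimal placement $\pi^*$ is feasible, so the value is at most $\mathrm{OPT}$. Fact B with $\Delta=1/3$ gives a partition of cut weight $O(\log N)\cdot\mathrm{OPT}$. If a part has $m$ nodes in one layer, then $n-c\le m/3+(n-m)$, so $m\le3c/2$.

**Step 2: width $c$.** Treat each part $P$ separately, with $B=c/8$. Let $g$ equal $\alpha$ times the weight on edges inside $P$ cut by $\pi^*$. Let it equal the weight on edges leaving $P$, and zero elsewhere.

For a good window $I=[a,b]$, apply Fact A to the graph induced on $P_I$, and consider the tree it provides for $\pi^*$. Contract the tree edges that separate the ends of more than $B$ wires of this graph. As before, no bichromatic edge is contracted.

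Root the tree at a centroid for $P_a$, so that each subtree below the root contains at most $3c/4$ nodes of layer $a$. At most $B$ wires leave such a subtree for the rest of $P_I$, and at most $B$ leave $P$ within the window. By (1), its width is at most $c$.

Let $\mathcal F$ consist of the node sets below the tree edges. The sets below the topmost bichromatic edges are disjoint, and their boundaries in $V_I$ total at most $g_I$. Removing them leaves a monochromatic set, which has width at most $c$. Lemma 5 therefore partitions $P_I$ into sets of width at most $c$, at cost $O(g_I)$.

The algorithm tries all trees and keeps the cheapest partition with valid widths, using singletons as a fallback. Joining windows costs at most $3c/2$, so Lemma 4 gives cost $O(g_{[1,T]})$ for $P$. Summing over $P$, we obtain clusters of width at most $c$ with cut weight $\Gamma=O(\log N)\cdot\mathrm{OPT}$.

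**Step 3: packing.** Split clusters into maximal runs of layers, as in Lemma 6, and put $\eta=\varepsilon/5$. Each cluster has a reference size $s_0$ and reserves $\rho=\min\{c,(1+\eta)s_0\}$ slots.

A cluster is *reset* when it first appears, and whenever its current size $s$ leaves $[s_0/(1+\eta),(1+\eta)s_0]$. A reset takes it off its device and sets $s_0=s$. After the resets in a layer, every cluster satisfies $s\le\rho\le(1+\eta)^2s$. Total reservations are therefore at most $(1+\eta)^2n\le kc/2$.

While a cluster is unplaced, some device has less than $c/2$ reserved. If $\rho\le c/2$, place the cluster there. Otherwise empty that device and place the cluster on it. The evicted clusters each reserve less than $c/2$, so the first rule places them again. No device ever exceeds $c$.

The evicted clusters contain fewer than $c/2<\rho\le2s$ qubits in total. Thus a reset moves at most $3s$ qubits, and resets in the first layer are free.

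For a later reset, $s\le(2/\eta)|s-s_0|$, where $s_0$ is the previous reference size, or zero for a new cluster. By (1), these differences sum to at most $2\Gamma$. The final cost is at most $(1+12/\eta)\Gamma$. ∎

## Limits on any partitioner

Both reductions hold *groups* of qubits together by repeated gates, in the manner of the block gadgets of Papp et al. (2023). A *round* consists of two layers that apply the odd and then the even edges of a path through each group. It is *clean* if none of its gates, and no wire between its two layers, is cut. In a clean round, each group lies on one device.

Groups consist of permanent *blocks*, possibly joined by single qubits called *tokens*. A block of size $h$ that changes device between clean rounds costs at least $h$.

*Proof of Theorem 3(a).* Take a 3-CNF formula with $m$ variables. Add the clause $x\vee x\vee\neg x$ for every variable, and let $m'$ be the resulting number of clauses. For $h\ge3$, set $c=(2m+1)h+2$ and create:

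- a block of $2h$ qubits for each of the $2m$ literals;
- an *anchor* block of $h$ qubits;
- $k-2$ blocks of $c$ qubits;
- three tokens.

There are $h+1$ spare slots, and $n\le kc\le4kmh$. The overhead is therefore at least $1+1/(4km)$. For each clause in turn, run $h$ rounds in which token $j$ joins the block of the clause's $j$th literal.

Suppose that the formula is satisfiable. Put the anchor and the false literals on one device, the true literals on a second, and each remaining block on its own device. The anchor's device has two free slots, and no clause sends all three tokens there. Only tokens move, so the cost is at most $3m'$.

Conversely, suppose that a placement costs less than $h$. Every clause then has a clean round, and each block occupies the same device in all clean rounds. The blocks of size $c$ fill $k-2$ devices. Each of the other two holds at most $m$ literal blocks, and hence exactly $m$.

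Call a literal false if it is on the anchor's device. That device has room for only two tokens, so every clause has a true literal. The added clauses prevent both literals of a variable from being false. Since exactly $m$ literals are false, this defines a satisfying assignment.

For overhead exactly 1, add $h+1$ idle qubits. The second argument is unchanged, and idle qubits fill the slots vacated by tokens, giving cost at most $6m'$ in the first.

If $h^\gamma>24kmm'$, then $6m'n^{1-\gamma}<h$, so an $n^{1-\gamma}$-approximation decides satisfiability. A polynomially large $h$ proves NP-hardness.

Under ETH we may assume $m'=O(m)$ (Impagliazzo et al., 2001). With $\varepsilon=1/(4km)$, time $2^{o(1/\varepsilon)}N^{O(1)}$ would be $2^{o(m)}$, a contradiction.

For the last assertion, take $h=\lceil2^{\theta m}\rceil$ with any fixed $\theta>0$. For large $m$, the condition on $h$ holds and $\varepsilon(n)\le1/(4km)$. Polynomial time is then $2^{O(\theta m)}$. Since $\theta$ is arbitrary, this contradicts ETH. ∎

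The second reduction makes the devices maintain a perfect matching over time. The hardness of that task was discovered by Gupta et al. (2014). We give a direct construction and realise it with capacities.

*Proof of Theorem 3(b).* Take a formula with $m'$ clauses, each on three distinct variables, and $m\le3m'$ variables. Put $R=7m'^2+1$.

For each variable $x$, create a cycle on $2R$ vertices, and call its two perfect matchings $E_x$ and $E_{\neg x}$. For each literal $\ell$, fix an edge $a_\ell b_\ell\in E_\ell$. Add two vertices $u,u'$, giving $p=2Rm+2$ vertices in total. For a clause $C$, the graph $H_C$ consists of the cycles and the edges $ua_\ell$ and $u'b_\ell$ for $\ell\in C$.

By parity, a perfect matching of $H_C$ matches $u$ and $u'$ into the same cycle, say through the literal $\ell\in C$. On the rest of that cycle it uses $E_\ell\setminus\{a_\ell b_\ell\}$. On every other cycle it uses one of the two alternating matchings. It therefore encodes an assignment satisfying $C$, and every such assignment can be encoded.

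Put $h=2Rp^2+\lceil6/\gamma\rceil$ and $f=\lceil4p/\gamma\rceil$. Create a block of $h$ qubits for each vertex, $f$ filler blocks of $h+2$ qubits, and two tokens. Use $k=p/2+f$ devices of capacity $c=2h+1$. The overhead is at least

$$\frac{f}{p+f}\cdot\frac{2h+1}{h+2}\ \ge\ (1-\gamma/4)(2-\gamma/2)\ \ge\ 2-\gamma.$$

In a clean round, a filler shares its device with no other block, and no device holds three vertex blocks. The vertex blocks are therefore arranged in pairs.

A *test* of two vertices consists of $Rh$ rounds with one token joined to each of their blocks. In a clean round of the test, these two blocks cannot be paired. A *pass* for $C$ tests every non-edge of $H_C$. The circuit runs $R$ passes for each clause in turn.

If the formula is satisfiable, pair the blocks according to a satisfying assignment. Between clauses, at most six blocks move. Tokens move at most $2Rp^2\le h$ times per clause. The total cost is at most $7hm'$.

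Conversely, suppose that the cost is below $(R-1)h=7hm'^2$. Choose a clean round in every test. Between consecutive chosen rounds, blocks change device fewer than $R-1$ times in total.

Each clause $C$ thus has a pass whose chosen rounds all use the same pairing. This pairing avoids every non-edge, so it is a perfect matching of $H_C$. If two of these matchings disagreed on a variable, at least $R-1$ disjoint pairs would have to separate, requiring $R-1$ moves. Hence they all encode one assignment, which satisfies the formula.

The gap is $m'$, while $n=O_\gamma(m'^{11})$. For large formulas the gap exceeds $n^{1/12}$. ∎

## Research impact statement

The `HDH` baseline guarantees feasibility. Theorem 1 adds a cost guarantee for every workload in the model above, including devices of unequal sizes. For three devices with any fixed percentage of spare capacity, the ratio is $O(\log N)$ and the running time is polynomial. Theorem 3(a) shows that the near-optimal behaviour measured on three full devices cannot hold for all circuits unless P = NP.

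The guarantee of Räcke et al. (2022) compares devices of size $(2+\varepsilon)c$ with the optimum for size $c$. Theorem 2 compares them with the optimum for size $(2+\varepsilon)c$, which is never larger and can be zero when the other is positive. For polynomial depth and fixed $\varepsilon$, the ratio remains $O(\log n)$. For superpolynomial depth, their ratio is smaller than our $O(\log N)$, although it is measured against the weaker benchmark.

The results also locate two thresholds. Under ETH, with a fixed number of devices, a spare fraction of order $1/\log n$ is necessary and sufficient for a polylogarithmic ratio in polynomial time. With an unbounded number of equal devices, the threshold overhead is 2. The case of overhead exactly 2 remains open.

The model assumes all-to-all links, a free initial placement, and one occupied slot per qubit throughout the computation. It does not cover sharing one entangled pair among several gates. The algorithms have not been implemented, and their constants are not optimised.

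# AI usage disclosure

This paper, including its proofs, was written by Claude. No code was run and no experiments were performed.

# References

- Andreev, K., & Räcke, H. (2006). Balanced graph partitioning. *Theory of Computing Systems*, 39.
- Avin, C., Bienkowski, M., Loukas, A., Pacut, M., & Schmid, S. (2020). Dynamic balanced graph partitioning. arXiv:1511.02074.
- Baker, J. M., Duckering, C., Hoover, A., & Chong, F. T. (2020). Time-sliced quantum circuit partitioning for modular architectures. *Computing Frontiers*.
- Burt, F., Chen, K.-C., & Leung, K. K. (2026). A multilevel framework for partitioning quantum circuits. arXiv:2503.19082.
- Carr, R. D., Fleischer, L. K., Leung, V. J., & Phillips, C. A. (2000). Strengthening integrality gaps for capacitated network design and covering problems. *SODA*.
- Chakrabarty, D., Grant, E., & Könemann, J. (2010). On column-restricted and priority covering integer programs. arXiv:1003.1507.
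- Even, G., Naor, J., Rao, S., & Schieber, B. (1999). Fast approximate graph partitioning algorithms. *SIAM Journal on Computing*, 28.
- Feldmann, A. E. (2013). Fast balanced partitioning is hard even on grids and trees. arXiv:1111.6745.
- Feldmann, A. E., & Foschini, L. (2015). Balanced partitions of trees and applications. *Algorithmica*, 71.
- Garg, N., Vazirani, V. V., & Yannakakis, M. (1996). Approximate max-flow min-(multi)cut theorems and their applications. *SIAM Journal on Computing*, 25.
- Gragera Garces, M. (2026). HDH: A Python library for hypergraph-based distributed quantum computing partitioning. arXiv:2611.35078.
- Gupta, A., Talwar, K., & Wieder, U. (2014). Changing bases: Multistage optimization for matroids and matchings. arXiv:1404.3768.
- Impagliazzo, R., Paturi, R., & Zane, F. (2001). Which problems have strongly exponential complexity? *Journal of Computer and System Sciences*, 63.
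- Papp, P. A., Anegg, G., & Yzelman, A. N. (2023). Partitioning hypergraphs is hard: Models, inapproximability, and applications. arXiv:2208.08257.
- Räcke, H. (2008). Optimal hierarchical decompositions for congestion minimization in networks. *STOC*.
- Räcke, H., Schmid, S., & Zabrodin, R. (2022). Approximate dynamic balanced graph partitioning. *SPAA*.
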